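\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\pp}{pp}
\DeclareMathOperator{\pr}{Pr}
\newcommand{\restr}{\upharpoonright}
\newcommand{\subs}{\subseteq}
\numberwithin{equation}{section}

\begin{document}
\title{Shelah groups at successors of singular cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove (in {\sf ZFC}) a transfer theorem that turns colorings into groups, and deduce that a successor cardinal $\kappa$ carries a Shelah group if and only if $\kappa\nrightarrow[\kappa]^m_\kappa$ for some finite $m$. In particular, there is a Shelah group of size $\aleph_{\omega+1}$.
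\end{abstract}

\maketitle

\section{Introduction}

Po\'or and Rinot~\cite{pr} removed the cardinal arithmetic from a construction of Shelah~\cite{kurosh} and obtained the following result:
\begin{quote}
If $\mu$ is an infinite regular cardinal, then there are a group $G$ of size $\mu^+$ and an integer $N$ such that, for every $X\subs G$ of size $\mu^+$, each element of $G$ is a product of $N$ elements of $X$.
\end{quote}

Shelah had assumed $2^\mu=\mu^+$, but he did not need $\mu$ to be regular. Thus the two theorems together do not decide whether such a group exists at $\aleph_{\omega+1}$. We show here that it does, and we identify exactly what is needed at an arbitrary successor cardinal.

Powers will appear in two senses, so we fix the notation at once.

\begin{definition}
We write ${}^nA$ for the set of sequences of length $n$ from $A$. If $X$ is a subset of a group, then
\begin{equation}
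X^N:=\{x_1\cdots x_N: x_1,\dots,x_N\in X\}.
\end{equation}
An infinite group $G$ is a {\em Shelah group} if there is an $N<\omega$ such that $X^N=G$ for every $X\subs G$ with $|X|=|G|$.
\end{definition}

Our principal result makes no assumption on the coloring it is given.

\begin{mainthm}
Let $\mu$ be an uncountable cardinal, let $2\leq m<\omega$, and let $c:[\mu^+]^m\rightarrow\mu^+$. There are a group $G=\{g_\xi:\xi<\mu^+\}$ of size $\mu^+$, distinct elements $t_\gamma\in G$ for $\gamma<\mu^+$, and integers $N_0$ and $N$ with the following property. For every $X\subs G$ of size $\mu^+$, there are $a,b\in G$ and an unbounded $Y\subs\mu^+$ such that
\begin{enumerate}
\item $at_\gamma b\in X^{N_0}$ for all $\gamma\in Y$, and
\item for every $\xi<\mu^+$ there is an unbounded $Z\subs Y$ for which
\begin{equation}
\xi\in\ran(c\restr[Z]^m)\Longrightarrow b^{-1}g_\xi b\in X^N.
\end{equation}
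\end{enumerate}
Here $N_0$ is an absolute constant, and $N$ depends only on $m$.
\end{mainthm}

To see what this buys us, recall that $\kappa\nrightarrow[\kappa]^m_\theta$ says that some $c:[\kappa]^m\rightarrow\theta$ takes every value on $[A]^m$ whenever $A\subs\kappa$ is unbounded. If we start with a witness to $\mu^+\nrightarrow[\mu^+]^m_{\mu^+}$, then $G$ is a Shelah group. Conversely, multiplication in a Shelah group yields such a coloring. So for every successor cardinal $\kappa$ the statements
\begin{gather}
\label{first}\text{there is a Shelah group of size }\kappa\\
\intertext{and}
\label{second}\kappa\nrightarrow[\kappa]^m_\kappa\text{ for some }m<\omega
\end{gather}
are equivalent. The construction in~\cite{pr} asks for more than~(\ref{second}). It needs $m=2$, and it needs a subadditive map from $[\kappa]^2$ into some regular $\theta<\kappa$ that is unbounded on every large set. At successors of singular cardinals such maps need not exist (see~\cite{kf3}).

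Our strategy resembles that of Eisworth~\cite{eis}. He does not build strong colorings directly. Instead he builds, in {\sf ZFC}, a transformation that sends an arbitrary large family to a canonical large object, and he then composes it with whatever weak coloring is available. Clause~(1) above is an algebraic transformation of this kind: a single word sends every large subset of $G$ onto a translate of a large set of generators. The coloring then has to act only on generators, and so it never has to be matched with a subadditive map.

For singular $\mu$, we compose our transformation with Eisworth's. This reduces~(\ref{first}) to colorings that have fewer than $\mu$ colors and work only on stationary sets, and it gives Shelah groups of size $\mu^+$ whenever $\mu$ is not a limit of weakly inaccessible cardinals. The last section, which contains these applications, uses only the statement of the main theorem.

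The group itself is built by Shelah's scheme~\cite{kurosh} of iterated small cancellation over amalgams with malnormal subgroups. The idea of driving this scheme by a square-bracket coloring is due to Po\'or and Rinot~\cite{pr}. We do not treat limit cardinals, and we do not decide whether~(\ref{second}) holds at every successor of a singular cardinal.

\section{Background material}

We need standard facts from three areas. The group theory can be found in Sections IV.2 and V.11 of~\cite{ls}.

\medskip

\noindent{\sf Amalgamated products}

\smallskip

A subgroup $H$ of $L$ is {\em malnormal} if $z^{-1}Hz\cap H=\{1\}$ for all $z\in L\setminus H$. Malnormality is transitive. It also has the following consequence:
\begin{equation}
\label{unique}
\text{if $y\in L\setminus H$, then the map $(k,k')\mapsto k^{-1}yk'$ is one-to-one on $H\times H$.}
\end{equation}
Indeed, $k^{-1}yk'=l^{-1}yl'$ gives $y^{-1}(lk^{-1})y=l'k'^{-1}\in H$, so $l=k$ and $l'=k'$.

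Suppose $K$ and $L$ are groups meeting in a common subgroup $H$, and let $P=K*_HL$. Each $v\in P\setminus H$ has a {\em normal form} $v_1\cdots v_n$, whose {\em syllables} $v_j$ come alternately from $K\setminus H$ and $L\setminus H$. Its length $|v|=n$ depends only on $v$. We give the elements of $H$ length $0$.

\begin{definition}
Normal forms $u_1\cdots u_n$ and $v_1\cdots v_n$ {\em match} if there are $k_0,\dots,k_n\in H$, called the {\em connectors}, such that
\begin{equation}
v_j=k_{j-1}^{-1}u_jk_j\quad\text{for }1\leq j\leq n.
\end{equation}
\end{definition}

Matching is an equivalence relation, and it passes to inverses and to corresponding segments. Two normal forms represent the same element exactly when they match with $k_0=k_n=1$.

An element $v_1\cdots v_n$ with $n\geq 2$ is {\em cyclically reduced} if $n$ is even, and {\em weakly cyclically reduced} if $v_nv_1\notin H$. We use the conjugacy theorem for amalgams: if two cyclically reduced elements of length at least $2$ are conjugate, then either one is obtained from the other by cyclically permuting a normal form and then conjugating by an element of $H$.

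\medskip

\noindent{\sf Small cancellation}

\smallskip

A set $R$ of weakly cyclically reduced elements of $P$ is {\em symmetrized} if it contains all weakly cyclically reduced conjugates of its members and of their inverses. A product $bd$ is {\em semi-reduced} if the last syllable of $b$ and the first syllable of $d$ do not multiply into $H$. An element $b$ is a {\em piece} if two distinct members of $R$ have semi-reduced forms $bd$ and $b\tilde d$.

The set $R$ satisfies $C'(\lambda)$ if every $r\in R$ has $|r|>1/\lambda$, and $|b|<\lambda|r|$ whenever $r=bd$ is semi-reduced and $b$ is a piece. The next result is Theorem~V.11.2 of~\cite{ls}.

\begin{proposition}
\label{green}
Let $R\subs P$ be symmetrized and satisfy $C'(\lambda)$, where $\lambda\leq 1/6$. Suppose $W\neq 1$ lies in the normal closure of $R$. Then there is a cyclically reduced $r\in R$ such that some segment of a normal form of $W$ matches an initial segment of $r$ of length greater than $(1-3\lambda)|r|$.
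\end{proposition}

\noindent{\sf Free sets and transformations}

\smallskip

The first of our two set-theoretic tools is a case of the free set theorem (see~\cite{hajnal}).

\begin{proposition}
\label{free}
Suppose $|Y|=\mu^+$, and each $\gamma\in Y$ is assigned a set $E_\gamma$ of size less than $\mu$. Then there is a $Z\subs Y$ of size $\mu^+$ such that $\alpha\notin E_\gamma$ for all distinct $\alpha,\gamma\in Z$.
\end{proposition}

The second is the main theorem of~\cite{eis}, applied to a family of singletons.

\begin{proposition}[Eisworth]
\label{eisworth}
For singular $\mu$ there is a map $D:[\mu^+]^2\rightarrow\mu^+\times\mu^+\times\cf(\mu)$ with the following property. For every unbounded $A\subs\mu^+$ there are stationary $S,T\subs\mu^+$ such that $\langle\alpha,\beta,i\rangle\in\ran(D\restr[A]^2)$ whenever $\alpha\in S$, $\beta\in T$, $\alpha<\beta$, and $i<\cf(\mu)$.
\end{proposition}

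\section{The matching lemma}

We begin with two words. One will carry out the transformation and the other will evaluate the coloring. No attempt is made to keep them short.

For $s\in\{1,2\}$, let $p_s$ be the binary string obtained by concatenating, in increasing order, the blocks $0^j1$ for $1000s<j\leq 1000(s+1)$. Let $M_s$ be its length, so $M_2>M_1>1{,}500{,}000$. Define
\begin{align}
w_1(x_0,x_1,y)&:=x_{p_1(1)}\,y\,x_{p_1(2)}\,y\cdots y\,x_{p_1(M_1)},\\
w_2(x_0,x_1,y)&:=x_{p_2(1)}\,y\,x_{p_2(2)}\,y\cdots y\,x_{p_2(M_2)}\,y.
\end{align}
We also fix the constants $q:=10{,}000$ and $\ell:=70{,}000$.

\begin{lemma}
\label{pattern}
Let $u$ and $\tilde u$ each consist of $q$ consecutive symbols from one of $p_1$, $p_2$, or their reversals. Suppose $\tilde u$ is either $u$ or the result of exchanging $0$ and $1$ in $u$. Then $\tilde u=u$, and the two are read from the same string, in the same direction, at the same place.
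\end{lemma}
\begin{proof}
The string $u$ contains $00$ and $\tilde u$ does not contain $11$, so $\tilde u=u$. Any $3001$ consecutive symbols include a $1$, so $u$ contains two successive complete runs of zeros. Their lengths determine the string, the direction, and the place.
\end{proof}

For the rest of this section and the next, we assume that $K$ and $L$ are groups meeting in a common subgroup $H$, that $H$ is malnormal in $L$, and that $t\in L\setminus H$. We let $P=K*_HL$.

\begin{definition}
\label{systemdef}
A {\em triple} is a sequence $(x_0,x_1,y)$, where $x_0$ and $x_1$ are distinct elements of $K\setminus H$ and $y\in L\setminus H$. We call it {\em equivalent} to each of the triples
\begin{equation}
\label{equiv}
(k_1x_0k_2,\ k_1x_1k_2,\ k_2^{-1}yk_1^{-1})\qquad(k_1,k_2\in H).
\end{equation}
A {\em system} consists of a set $\mathcal T$ of pairwise inequivalent triples, together with a partial function $\varphi$ from ordered pairs of distinct elements of $K\setminus H$ into $H$. The {\em relators} of the system are of two types:
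\begin{enumerate}
\item $w_1(x_0,x_1,y)\,t^{-1}$, for $(x_0,x_1,y)\in\mathcal T$, and
\item $\varphi(x_0,x_1)^{-1}\,w_2(x_0,x_1,t)$, for $(x_0,x_1)$ in the domain of $\varphi$.
\end{enumerate}
\end{definition}

A relator of type $s$ has an evident normal form of length $2M_s$. We call one of its syllables {\em exceptional}: the final $t^{-1}$ in type~1, and the initial $\varphi(x_0,x_1)^{-1}x_0$ in type~2. A {\em rotation} is a cyclic permutation of this normal form (a {\em positive} rotation) or of its inverse (a {\em negative} one). The triple {\em attached} to a relator is $(x_0,x_1,y)$ in type~1 and $(x_0,x_1,t)$ in type~2.

\begin{lemma}
\label{matching}
Fix a system, and suppose that the first $\ell$ syllables of two rotations match. Then the two rotations come from the same relator, they have the same sign and the same starting point, and all the connectors are trivial.
\end{lemma}
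\begin{proof}
Let the attached triples be $(x_0,x_1,y)$ and $(\tilde x_0,\tilde x_1,\tilde y)$, and let the signs be $\epsilon,\tilde\epsilon\in\{1,-1\}$. At most two of the first $\ell$ places carry an exceptional syllable of either rotation. Since $\ell\geq 3(2q+2)+2$, there is an interval $I$ of $2q+1$ places that avoids them, and that begins and ends with syllables from $L$.

On $I$, each $L$-syllable of the first rotation is $y^\epsilon$, and each $L$-syllable of the second is $\tilde y^{\tilde\epsilon}$. By~(\ref{unique}), all these places have the same connector $k$ on the left and the same connector $k'$ on the right, and
\begin{equation}
\label{yeq}
\tilde y^{\tilde\epsilon}=k^{-1}y^\epsilon k'.
\end{equation}
Hence the $K$-syllables on $I$ correspond under the single bijection $v\mapsto k'^{-1}vk$.

Let $u$ and $\tilde u$ be the strings of subscripts of these $K$-syllables in the two rotations. Since $x_0\neq x_1$ and $\tilde x_0\neq\tilde x_1$, two places agree in $u$ if and only if they agree in $\tilde u$. Lemma~\ref{pattern} now shows that $u=\tilde u$, that the relators have the same type, that $\epsilon=\tilde\epsilon$, and that the starting points agree. Both symbols occur in $u$, so
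\begin{equation}
\label{xeq}
\tilde x_0^\epsilon=k'^{-1}x_0^\epsilon k\quad\text{and}\quad\tilde x_1^\epsilon=k'^{-1}x_1^\epsilon k.
\end{equation}

For either value of $\epsilon$, equations~(\ref{yeq}) and~(\ref{xeq}) say that the attached triples are equivalent. In type~1 the triples are therefore equal, and in type~2 we have $y=t=\tilde y$ by definition. In both cases~(\ref{yeq}) and~(\ref{unique}) give $k=k'=1$. By~(\ref{xeq}), the relators are the same.

The two rotations now agree syllable by syllable, and one connector is trivial. If $v=k_{j-1}^{-1}vk_j$, then $k_{j-1}=1$ if and only if $k_j=1$. So every connector is trivial.
\end{proof}

\section{The amalgamation lemma}

We show next that the relators of a system can be imposed without harming $K$ or $L$.

\begin{lemma}
\label{amalgam}
Fix a system, and let $\bar P$ be the quotient of $P$ by the normal closure of its relators. Then
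\begin{enumerate}
\item $K$ and $L$ embed in $\bar P$, and their images meet exactly in the image of $H$, and
\item the image of $K$ is malnormal in $\bar P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the set of all weakly cyclically reduced conjugates of rotations. This set is symmetrized, and its members have length at least $2M_1$. By the conjugacy theorem, each cyclically reduced member of $R$ has the form $k^{-1}\rho k$ for some rotation $\rho$ and some $k\in H$.

\begin{claim}
$R$ satisfies $C'(1/20)$.
\end{claim}
\begin{proof}
As $\ell+1<2M_1/20$, it is enough to show that pieces have length at most $\ell+1$. Suppose $r=bd$ and $\tilde r=b\tilde d$ are semi-reduced forms of members of $R$, where $b=b_1\cdots b_n$ and $n\geq\ell+2$. We prove $r=\tilde r$.

Both $r$ and $\tilde r$ have normal forms beginning with $b_1\cdots b_{n-1}$. Since they are weakly cyclically reduced, the elements $b_1^{-1}rb_1$ and $b_1^{-1}\tilde rb_1$ are cyclically reduced, and they have normal forms beginning with $b_2\cdots b_{\ell+1}$. Write
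\begin{equation}
b_1^{-1}rb_1=k^{-1}\rho k\quad\text{and}\quad b_1^{-1}\tilde rb_1=\tilde k^{-1}\tilde\rho\tilde k,
\end{equation}
where $\rho$ and $\tilde\rho$ are rotations and $k,\tilde k\in H$. The first $\ell$ syllables of $\rho$ and $\tilde\rho$ then match, with first connector $k\tilde k^{-1}$. Lemma~\ref{matching} gives $\rho=\tilde\rho$ and $k=\tilde k$, so $r=\tilde r$.
\end{proof}

By Proposition~\ref{green}, every nontrivial $W$ in the kernel of $P\rightarrow\bar P$ has a segment that matches more than $1.7M$ consecutive syllables of a rotation of length $2M$, where $M\in\{M_1,M_2\}$. In particular, the kernel has no nontrivial element of length at most $4$. This proves~(1), and from now on we identify $K$ with its image.

Suppose (2) fails, as witnessed by $\bar z\in\bar P\setminus K$. Every element of $K\bar zK$ is also a witness. Choose $z=z_1\cdots z_n\in P$ of least length with image in $K\bar zK$. Then $z_1$ and $z_n$ belong to $L\setminus H$, and there are $a,a'\in K\setminus\{1\}$ such that
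\begin{equation}
W:=z^{-1}aza'^{-1}
\end{equation}
lies in the kernel. The choice of $z$ also gives:
\begin{itemize}
\item[$(*)$] no segment of $z$ or of $z^{-1}$ matches more than half of a rotation.
\end{itemize}
Otherwise we could replace that segment, up to factors from $H$, by the inverse of the rest of the rotation. This would shorten $z$ without changing its image.

Consider $z_1^{-1}az_1$. If $a\notin H$ it has length $3$, and if $a\in H$ it belongs to $L\setminus H$ by malnormality. Either way it begins and ends with a syllable from $L$. If $n=1$, this makes $W$ a nontrivial element of length at most $4$, which is impossible. So $n\geq 3$. Setting $U=z_2\cdots z_{n-1}$, we obtain a normal form of $W$ by concatenating normal forms of the five factors in
\begin{equation}
W=z_n^{-1}\cdot U^{-1}\cdot(z_1^{-1}az_1)\cdot U\cdot(z_na'^{-1}).
\end{equation}
At most six of its syllables lie outside $U^{-1}$ and $U$.

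Take a segment of $W$ that matches more than $1.7M$ syllables of a rotation $\rho$ of length $2M$. By $(*)$, it contains at most $M$ syllables from each of $U^{-1}$ and $U$. So it contains more than $0.7M-6>\ell$ syllables from each. Being a segment, it includes the last $\ell$ syllables of $U^{-1}$ and the first $\ell$ syllables of $U$.

Thus $z_2\cdots z_{\ell+1}$ matches both a segment of $\rho$ and a segment of $\rho^{-1}$. These are initial segments of two rotations of opposite sign, contrary to Lemma~\ref{matching}.
\end{proof}

\section{Main Theorem}

We can now build the group. Its first family of relations performs the transformation, and its second family applies the coloring.

\begin{theorem}[Main Theorem]
\label{main}
Let $\mu$ be an uncountable cardinal, let $2\leq m<\omega$, and let $c:[\mu^+]^m\rightarrow\mu^+$. Set
\begin{equation}
N_0:=2M_1+999\quad\text{and}\quad N:=N_0\cdot(mM_2+1000).
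\end{equation}
There are a group $G=\{g_\xi:\xi<\mu^+\}$ of size $\mu^+$ and distinct elements $t_\gamma\in G$ for $\gamma<\mu^+$ with the following property. For every $X\subs G$ of size $\mu^+$, there are $a,b\in G$ and an unbounded $Y\subs\mu^+$ such that
\begin{enumerate}
\item $at_\gamma b\in X^{N_0}$ for all $\gamma\in Y$, and
\item for every $\xi<\mu^+$ there is an unbounded $Z\subs Y$ for which
\begin{equation}
\xi\in\ran(c\restr[Z]^m)\Longrightarrow b^{-1}g_\xi b\in X^N.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The group $G$ will be the union of a continuous increasing chain $\langle G_\gamma:\gamma<\mu^+\rangle$ such that
\begin{itemize}
\item $G_0=\{1\}$ and $|G_\gamma|\leq\mu$,
\item $t_\gamma\in G_{\gamma+1}\setminus G_\gamma$, and
\item $G_\gamma$ is malnormal in $G_{\gamma+1}$.
\end{itemize}
By transitivity and continuity, each $G_\gamma$ is then malnormal in every later group and in $G$. As we go, we list the elements without repetition as $g_0,g_1,\dots$, so that each $G_\gamma$ is an initial segment of the list. For $g\neq 1$, let $\lev(g)$ be the $\gamma$ with $g\in G_{\gamma+1}\setminus G_\gamma$.

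The coloring will be read from pairs of the following sort.

\begin{definition}
\label{codedef}
A pair $(x_0,x_1)$ {\em codes} the ordinals $\alpha_1<\dots<\alpha_{m-1}$ if, for some $\alpha_0<\alpha_1$ and some $e\in G_{\alpha_0}$, we have
\begin{equation}
x_0=e\,t_{\alpha_1}e\,t_{\alpha_2}e\cdots t_{\alpha_{m-1}}e\quad\text{and}\quad x_1=x_0\,t_{\alpha_0}e.
\end{equation}
\end{definition}

A pair codes at most one sequence. Indeed, $\alpha_0=\lev(x_0^{-1}x_1)$, and this determines $e$. Next, $\alpha_{m-1}=\lev(x_0)$. After cancelling $t_{\alpha_{m-1}}e$ on the right we recover $\alpha_{m-2}$ in the same way, and so on.

Suppose now that $G_\gamma$ is given. Since $\mu$ is uncountable, we can write $G_\gamma$ as the union of a continuous nondecreasing chain $\langle H^\gamma_i:i<\mu\rangle$ of subgroups, with $H^\gamma_0=\{1\}$ and $|H^\gamma_i|<\mu$. We build a continuous nondecreasing chain $\langle L^\gamma_i:i<\mu\rangle$ of groups of size at most $\mu$ such that
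\begin{equation}
\label{invariant}
L^\gamma_i\cap G_\gamma=H^\gamma_i,\quad\text{and}\quad H^\gamma_i\text{ is malnormal in }L^\gamma_i.
\end{equation}

Let $L^\gamma_0$ be the infinite cyclic group on a new generator $t_\gamma$. At limit stages take unions; these preserve~(\ref{invariant}). Given $L^\gamma_i$, we work in the setting of Definition~\ref{systemdef} with
\begin{equation}
H=H^\gamma_i,\qquad K=H^\gamma_{i+1},\qquad L=L^\gamma_i,\qquad t=t_\gamma,
\end{equation}
and we define a system as follows.
\begin{itemize}
\item From each equivalence class of triples, put into $\mathcal T$ one triple $(x_0,x_1,y)$ for which $\max\{\lev(x_0),\lev(x_1)\}$ is as small as possible.
\item Suppose $x_0,x_1\in K\setminus H$ and $(x_0,x_1)$ codes $\alpha_1<\dots<\alpha_{m-1}$. Let $\xi=c(\{\alpha_1,\dots,\alpha_{m-1},\gamma\})$. If $g_\xi$ has already been listed and lies in $H$, set $\varphi(x_0,x_1)=g_\xi$. In all other cases $\varphi$ is undefined.
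\end{itemize}
Let $L^\gamma_{i+1}$ be the group $\bar P$ of Lemma~\ref{amalgam}, with $K$ and $L$ identified with their images and with all other elements taken outside $G_\gamma$. That lemma gives~(\ref{invariant}) for $i+1$.

Finally, put $G_{\gamma+1}=\bigcup_{i<\mu}L^\gamma_i$. By~(\ref{invariant}), this group contains $G_\gamma$ as a malnormal subgroup, and $t_\gamma\notin G_\gamma$. The construction is complete.

\medskip

Let $X\subs G$ have size $\mu^+$. Fix $h\in X\setminus\{1\}$, and fix $\delta<\mu^+$ such that $h\in G_\delta$ and $|X\cap G_\delta|=\mu$.

\begin{claim}
\label{transform}
If $y\in X\setminus G_\delta$ and $\gamma=\lev(y)$, then $at_\gamma b\in X^{N_0}$ for some $a,b\in G_\delta$.
\end{claim}
\begin{proof}
Choose $i_0<\mu$ with $y\in L^\gamma_{i_0}$ and $h\in H^\gamma_{i_0}$. As $|H^\gamma_{i_0}|<\mu$, there is an $x\in X\cap G_\delta$ outside $H^\gamma_{i_0}$. By continuity, $x\in H^\gamma_{i+1}\setminus H^\gamma_i$ for some $i\geq i_0$. Then $(x,xh,y)$ is a triple at step $i$ of stage $\gamma$. Let
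\begin{equation}
\tau=(k_1xk_2,\ k_1xhk_2,\ k_2^{-1}yk_1^{-1})
\end{equation}
be the equivalent triple that was placed in $\mathcal T$.

Both $x$ and $xh$ lie in $G_\delta$. By the minimality in our choice of $\tau$, so do $k_1xk_2$ and $k_1xhk_2$. Therefore
\begin{equation}
k_1(xhx^{-1})k_1^{-1}=(k_1xhk_2)(k_1xk_2)^{-1}\in G_\delta.
\end{equation}
Now $xhx^{-1}$ is a nontrivial element of the malnormal subgroup $G_\delta$, so $k_1\in G_\delta$. It follows that $k_2\in G_\delta$ as well.

The relator of type~1 for $\tau$ says
\begin{equation}
t_\gamma=w_1(\tau)=k_1\,w_1(x,xh,y)\,k_2.
\end{equation}
The string $p_1$ contains $1000$ ones, so $w_1(x,xh,y)$ is a product of $(2M_1-1)+1000=N_0$ elements of $X$. We take $a=k_1^{-1}$ and $b=k_2^{-1}$.
\end{proof}

The levels of the elements of $X$ are unbounded in $\mu^+$, and $|G_\delta|\leq\mu$. So Claim~\ref{transform} yields a single pair $a,b\in G_\delta$ and an unbounded $Y\subs\mu^+\setminus\delta$ such that
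\begin{equation}
z_\gamma:=at_\gamma b\in X^{N_0}\quad\text{for all }\gamma\in Y.
\end{equation}
This is~(1).

Turning to~(2), fix $\xi<\mu^+$, and put $e=ba$ and $\alpha_0=\min(Y)$. Let $Y'$ be the set of $\gamma\in Y$ such that $\gamma>\alpha_0$ and $g_\xi\in G_\gamma$. For each $\gamma\in Y'$, choose $i(\gamma)<\mu$ such that $g_\xi$ and $t_{\alpha_0}e$ both belong to $H^\gamma_{i(\gamma)}$, and define
\begin{equation}
E_\gamma:=\{\lev(g): 1\neq g\in H^\gamma_{i(\gamma)}\}.
\end{equation}
Each $E_\gamma$ has size less than $\mu$. Let $Z\subs Y'$ be as in Proposition~\ref{free}.

\begin{claim}
If $\xi\in\ran(c\restr[Z]^m)$, then $b^{-1}g_\xi b\in X^N$.
\end{claim}
\begin{proof}
Take $\alpha_1<\dots<\alpha_{m-1}<\gamma$ in $Z$ with $c(\{\alpha_1,\dots,\alpha_{m-1},\gamma\})=\xi$. Define
\begin{align}
x_0&:=e\,t_{\alpha_1}e\cdots t_{\alpha_{m-1}}e=b\,z_{\alpha_1}\cdots z_{\alpha_{m-1}}\,a,\\
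x_1&:=x_0\,t_{\alpha_0}e=b\,z_{\alpha_1}\cdots z_{\alpha_{m-1}}z_{\alpha_0}\,a.
\end{align}
Since $e\in G_\delta\subs G_{\alpha_0}$, this pair codes $\alpha_1<\dots<\alpha_{m-1}$.

We have $\lev(x_0)=\alpha_{m-1}$, which is below $\gamma$ and not in $E_\gamma$. So $x_0\in H^\gamma_{i+1}\setminus H^\gamma_i$ for some $i\geq i(\gamma)$. Since $t_{\alpha_0}e$ is a nontrivial element of $H^\gamma_i$, we see that $x_1$ is a second element of $H^\gamma_{i+1}\setminus H^\gamma_i$. Also $g_\xi\in H^\gamma_i$. Thus $\varphi(x_0,x_1)=g_\xi$ at step $i$ of stage $\gamma$, and the corresponding relator of type~2 says
\begin{equation}
\label{evaluate}
w_2(x_0,x_1,t_\gamma)=g_\xi.
\end{equation}

The left side of~(\ref{evaluate}) is a product of $M_2$ factors. Exactly $1000$ of them are equal to $x_1t_\gamma$, and the rest are equal to $x_0t_\gamma$. These two elements are
\begin{align}
x_0t_\gamma&=b\,(z_{\alpha_1}\cdots z_{\alpha_{m-1}}z_\gamma)\,b^{-1},\\
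x_1t_\gamma&=b\,(z_{\alpha_1}\cdots z_{\alpha_{m-1}}z_{\alpha_0}z_\gamma)\,b^{-1}.
\end{align}
So $b^{-1}g_\xi b$ is a product of $mM_2+1000$ elements of $X^{N_0}$.
\end{proof}

This establishes~(2), and with it the theorem.
\end{proof}

\section{Consequences}

We first return to the equivalence of~(\ref{first}) and~(\ref{second}). One direction needs a routine passage from sequences to sets.

\begin{lemma}
\label{sequences}
Let $\kappa$ be an infinite regular cardinal. Suppose $F:{}^n\kappa\rightarrow\kappa$ maps ${}^nA$ onto $\kappa$ for every unbounded $A\subs\kappa$. Then $\kappa\nrightarrow[\kappa]^n_\kappa$.
\end{lemma}
\begin{proof}
Assume not. Suppose $A,B\subs\kappa$ are unbounded and $f:[A]^n\rightarrow\kappa$. Split $B$ into $\kappa$ unbounded pieces, and color each $s\in[A]^n$ by the index of the piece containing $f(s)$, or by $0$ if $f(s)\notin B$. Our assumption gives unbounded sets $A'\subs A$ and $B'\subs B$ such that $f\restr[A']^n$ takes no value in $B'$.

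For each $\pi:n\rightarrow n$ and $\alpha_0<\dots<\alpha_{n-1}$, define
\begin{equation}
f_\pi(\{\alpha_0,\dots,\alpha_{n-1}\}):=F(\alpha_{\pi(0)},\dots,\alpha_{\pi(n-1)}).
\end{equation}
Apply the previous paragraph to these finitely many functions in turn. We obtain unbounded sets $A$ and $B$ such that $F\restr{}^nA$ takes no value in $B$, a contradiction.
\end{proof}

\begin{theorem}
\label{characterization}
A successor cardinal $\kappa$ carries a Shelah group if and only if $\kappa\nrightarrow[\kappa]^m_\kappa$ for some $m<\omega$.
\end{theorem}
\begin{proof}
Suppose $G$ is a Shelah group of size $\kappa$, with witness $N$. Identify $G$ with $\kappa$, and apply Lemma~\ref{sequences} to the function $(x_1,\dots,x_N)\mapsto x_1\cdots x_N$.

For the converse, the case $\kappa=\aleph_1$ is covered by~\cite{pr}, so let $\kappa=\mu^+$ with $\mu$ uncountable. Let $c$ witness $\kappa\nrightarrow[\kappa]^m_\kappa$; necessarily $m\geq 2$. Take $G$ and $N$ from Theorem~\ref{main}. Given $X\subs G$ of size $\kappa$, clause~(2) of that theorem puts $b^{-1}g_\xi b$ in $X^N$ for every $\xi$. Hence $X^N=G$.
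\end{proof}

The Shelah groups obtained from Theorem~\ref{main} are simple. If $g\neq 1$, then malnormality shows that $t_\gamma^{-1}gt_\gamma$ has level $\gamma$ for every $\gamma>\lev(g)$. So every nontrivial normal subgroup has full size, and is therefore the whole group.

When $\mu$ is singular, Proposition~\ref{eisworth} lets us weaken the hypothesis in two ways at once. We may pass to stationary sets, and we may share the work among $\cf(\mu)$ different functions. The gluing in the next proof is adapted from Theorem~2 of~\cite{eis}.

\begin{theorem}
\label{singular}
For singular $\mu$, each of the following statements implies the others:
\begin{enumerate}
\item There is a Shelah group of size $\mu^+$.
\item For some $n<\omega$ and arbitrarily large $\theta<\mu$, there is a coloring of $[\mu^+]^n$ with $\theta$ colors that takes every color on $[T]^n$ whenever $T\subs\mu^+$ is stationary.
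\item For some $n<\omega$, there are functions $F_i:{}^n\mu^+\rightarrow\mu$, for $i<\cf(\mu)$, such that
\begin{equation}
\bigcup_{i<\cf(\mu)}\ran(F_i\restr{}^nT)=\mu\quad\text{for every stationary }T\subs\mu^+.
\end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
Theorem~\ref{characterization} shows that (1) implies (2). To get (3) from (2), use the colorings for a sequence of $\cf(\mu)$ values of $\theta$ cofinal in $\mu$.

Assume (3). Let $D$ be as in Proposition~\ref{eisworth}, and for each nonzero $\beta<\mu^+$ fix a surjection $\sigma_\beta:\mu\rightarrow\beta$. We define a function $F$ on ${}^{2n+2}\mu^+$. Read the argument as $n+1$ pairs $s_0,\dots,s_n$. If each pair is increasing, write $D(s_j)=\langle\alpha_j,\beta_j,i_j\rangle$. If moreover $\beta_0>0$, the value of $F$ is
\begin{equation}
\sigma_{\beta_0}\bigl(F_{i_0}(\beta_1,\dots,\beta_n)\bigr).
\end{equation}
In all other cases it is $0$.

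Let $A\subs\mu^+$ be unbounded and let $\xi<\mu^+$. Take $S$ and $T$ from Proposition~\ref{eisworth}, and discard from $T$ all ordinals up to and including $\min(S)$. Pick $\beta_0\in T$ above $\xi$, and pick $\zeta<\mu$ with $\sigma_{\beta_0}(\zeta)=\xi$. By~(3), there are $i<\cf(\mu)$ and $\beta_1,\dots,\beta_n\in T$ with $F_i(\beta_1,\dots,\beta_n)=\zeta$.

For each $j\leq n$, some $s_j\in[A]^2$ satisfies $D(s_j)=\langle\min(S),\beta_j,i\rangle$. On these pairs $F$ takes the value $\xi$. Now Lemma~\ref{sequences} and Theorem~\ref{characterization} give~(1).
\end{proof}

Clause~(3) allows us to lift Shelah groups along a scale. Recall that a {\em scale} for a singular cardinal $\mu$ consists of regular cardinals $\langle\mu_i:i<\cf(\mu)\rangle$ increasing to $\mu$, together with a sequence $\langle f_\alpha:\alpha<\mu^+\rangle$ that is increasing and cofinal in $\prod_i\mu_i$ modulo bounded sets. Every singular cardinal has a scale~\cite{cardarith}.

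\begin{theorem}
\label{scale}
Suppose $\mu$ is singular, $n<\omega$, and $\mu$ has a scale such that $\mu_i\nrightarrow[\mu_i]^n_{\mu_i}$ for all $i<\cf(\mu)$. Then there is a Shelah group of size $\mu^+$.
\end{theorem}
\begin{proof}
Let $c_i$ witness the relation at $\mu_i$, and define
\begin{equation}
F_i(\alpha_1,\dots,\alpha_n):=c_i(\{f_{\alpha_1}(i),\dots,f_{\alpha_n}(i)\}),
\end{equation}
using the value $0$ if the displayed set has fewer than $n$ elements.

Let $T\subs\mu^+$ be unbounded. The functions $f_\alpha$ for $\alpha\in T$ are cofinal in the product, so for arbitrarily large $i$ the set $\{f_\alpha(i):\alpha\in T\}$ is unbounded in $\mu_i$. For each such $i$ we have $\ran(F_i\restr{}^nT)=\mu_i$. Thus clause~(3) of Theorem~\ref{singular} holds.
\end{proof}

\begin{corollary}
There is a Shelah group of size $\aleph_{\omega+1}$.
\end{corollary}
\begin{proof}
Take a scale for $\aleph_\omega$ in which every $\mu_i$ is uncountable. Each $\mu_i$ is the successor of a regular cardinal, so $\mu_i\nrightarrow[\mu_i]^2_{\mu_i}$ by Todor{\v{c}}evi{\'c}~\cite{acta}. Apply Theorem~\ref{scale}.
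\end{proof}

To go further we use the rectangular relation $\kappa\nrightarrow[(\kappa:\kappa)]^2_\kappa$. This asks for a coloring of $[\kappa]^2$ with $\kappa$ colors such that, for any unbounded $A,B\subs\kappa$, every color appears on a pair with one element in $A$ and the other in $B$. It holds at every successor of a regular cardinal (see~\cite{rt}).

Theorem~5 of~\cite{eis} states that if $\mu$ has a scale with the rectangular relation at every $\mu_i$, then $\pr_1(\mu^+,\mu^+,\mu^+,\cf(\mu))$ holds. Corollary~6.2 there obtains the same principle from $\pp(\mu)=\mu^+$. We need only the fact that this principle implies the rectangular relation at $\mu^+$ (Theorem~4 of~\cite{eis}).

\begin{corollary}
Let $\mu$ be singular. If $\mu$ is not a limit of weakly inaccessible cardinals, or if $\pp(\mu)=\mu^+$, then there is a Shelah group of size $\mu^+$.
\end{corollary}
\begin{proof}
By Theorem~\ref{characterization}, it suffices to verify the rectangular relation at $\mu^+$. If $\pp(\mu)=\mu^+$, this was quoted above.

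Otherwise, fix an infinite cardinal $\nu<\mu$ such that no cardinal in $(\nu,\mu)$ is weakly inaccessible. We prove the relation at $\lambda^+$ by induction on the cardinals $\lambda\in[\nu^+,\mu]$. For regular $\lambda$ it is known. For singular $\lambda$, take a scale whose cardinals all exceed $\nu^+$. These are successor cardinals, and the induction hypothesis covers them. Theorem~5 of~\cite{eis} completes the step.
\end{proof}

In particular, every successor cardinal below the least weakly inaccessible carries a Shelah group, whatever the values of the continuum function.

\end{document}
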